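\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{innerThm}{Theorem}
\newenvironment{customTheorem}[1]
  {\renewcommand\theinnerThm{#1}\innerThm}{\endinnerThm}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Superradiant instabilities for short-range non-negative\\
potentials on Kerr spacetimes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{Mos}, Moschidis showed that mode stability on a rotating
subextremal Kerr spacetime can be destroyed by a non-negative potential
with compact support in space: for a suitable such potential, the wave
equation has a real, or an exponentially growing, mode solution at a
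prescribed superradiant frequency. We give a short proof of this theorem
in which the potential is defined by a formula. The solution which is
regular at the horizon is joined to the outgoing solution by a slowly
varying cut-off, and the result is multiplied by an explicit positive
function. The same formula produces the real and the growing modes, and
the potential can be taken arbitrarily small in the supremum norm.
A variant gives the corresponding theorem of \cite{Mos} for deformations
of the Kerr metric.
\end{abstract}

\tableofcontents

\section{Introduction}

The exterior of a subextremal Kerr black hole \cite{Kerr}, with mass $M$
and rotation parameter $|a|<M$, is the manifold
$\mathcal M=\mathbb R\times(r_+,+\infty)\times\mathbb S^2$ with the metric
\begin{equation}
g=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2
+\frac{\sin^2\theta}{\rho^2}\big(a\,dt-(r^2+a^2)d\phi\big)^2
+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2 .
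\end{equation}
Here $\Delta=r^2-2Mr+a^2$, $\rho^2=r^2+a^2\cos^2\theta$ and
$r_+=M+\sqrt{M^2-a^2}$.

When $a\neq0$, waves can draw energy from the black hole. In spite of this
effect, known as \emph{superradiance}, the equation $\square_g\psi=0$ has no
exponentially growing modes, by a theorem of Whiting \cite{Whi}, and no
outgoing real modes, by a theorem of Shlapentokh-Rothman \cite{SR15}. See
\cite{CTdC,PV} for later proofs, and \cite{DRSR} for the use of mode
stability in establishing decay. On the other hand, Press and Teukolsky
\cite{PT} predicted growth when the amplified waves are reflected back
towards the black hole, and Shlapentokh-Rothman \cite{SR14} constructed
growing modes for the Klein--Gordon equation, where the reflection comes
from the long-range mass term.

Moschidis \cite{Mos} proved that \emph{short-range} perturbations already
suffice. The purpose of this paper is to give a simpler proof of his result.

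\subsection{Theorem 1: Real and growing modes for
$\square\psi-\mathcal V\psi=0$}

The main theorem of \cite{Mos} is the following.

\begin{customTheorem}{1}[short version]
Fix $0<|a|<M$ and $\omega_R\in\mathbb R\setminus\{0\}$. If $r_0$ is large
and $\omega_I\ge0$ is then small enough, there is a smooth potential
$\mathcal V\ge0$, independent of $t$ and $\phi$ and with spatially compact
support in $\{r\ge r_0\}$, such that $\square_g\psi-\mathcal V\psi=0$ has an
outgoing mode solution of frequency $\omega_R+i\omega_I$.
\end{customTheorem}

The detailed version is stated in Section \ref{sec:thm1}. It includes all
the quantitative information of the detailed version in \cite{Mos}, and
shows in addition that $\sup\mathcal V$ can be made as small as we please.

\subsection{Theorem 2: Real and growing modes for deformed Kerr metrics}

In \cite{Mos}, a nonlinear extension of Theorem 1 (Proposition 4.1 there) is
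used to deduce the next result. We will not need that extension.

\begin{customTheorem}{2}[short version]
For $a,\omega_R,r_0,\omega_I$ as in Theorem 1, the Kerr metric can be
modified in a bounded part of the range $r\ge r_0$, keeping its symmetries,
its ergoregion and the separability of its wave operator, so that the free
wave equation acquires an outgoing mode solution of frequency
$\omega_R+i\omega_I$.
\end{customTheorem}

The remaining results of \cite{Mos}, on asymptotically conic spacetimes and
on resolvent bounds, are not considered here.

\subsection{Discussion of the method and of earlier work}

Our starting point is taken from \cite{Mos}. After separation of variables,
one has to connect the radial solution which is regular at the horizon to
the one which is outgoing at infinity, and superradiance says exactly that
their energy fluxes have the same sign. A preliminary plateau in the
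potential, and the metric ansatz of Section \ref{sec:thm2}, also come from
\cite{Mos}.

The difference lies in how the connection is made. In \cite{Mos}, the two
solutions trace ellipses in $\mathbb C$, and a winding number argument
selects a common tangent, which corresponds to a discontinuous potential.
To smooth this potential and to reach $\omega_I>0$, it is placed in a
two-parameter family on which the Wronskian is shown to be non-degenerate,
and a zero of the Wronskian is then followed through a mollification by a
homological argument. We know of no other proof in the literature.

Here we write down a smooth mode first and compute the potential from it,
so there is no matching condition to solve. This order of work is classical,
going back to von Neumann and Wigner \cite{vNW}. Konotop, Lakshtanov and
Vainberg \cite{KLV} use it to produce \emph{complex} potentials with
prescribed real modes. For equations with real coefficients, our
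Lemma \ref{lem:real} is a form of the amplitude--phase method of Milne
\cite{Milne}, which was used to design real potentials in \cite{Chen}. What
we add is that a single formula makes the potential real at complex
frequencies as well, and that slow gluing makes its sign easy to control.

\subsection{Outline of the paper}

Sections \ref{sec:const} and \ref{sec:kerr} fix the notation and recall the
separated wave equation. Theorem 1 is proved in Section \ref{sec:thm1} and
Theorem 2 in Section \ref{sec:thm2}. The appendix recalls the standard
construction of the radial solutions with prescribed asymptotics.

\section{Conventions on constants}\label{sec:const}

We fix a smooth non-decreasing $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on
$(-\infty,0]$ and $\chi=1$ on $[1,+\infty)$. The letters $C,c$ denote
positive constants depending only on $M,a,\omega_R,m,l$ and $\chi$. They
never depend on the parameters $r_0$, $\varepsilon$, $L$ introduced below.

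\section{Basic properties of the Kerr spacetimes}\label{sec:kerr}

\subsection{Separation of the wave equation}

Let $x=r_*(r)\in\mathbb R$ be defined by $dx/dr=(r^2+a^2)/\Delta$, and note
that $dx/dr\ge1$. A prime denotes $d/dx$, and functions of $r$ are also
viewed as functions of $x$.

Let $m,l$ be integers with $l\ge|m|$, and let $S_{\omega ml}$ and
$\lambda_{\omega ml}$ be the spheroidal eigenfunctions and eigenvalues,
\[
-\frac1{\sin\theta}\frac{d}{d\theta}\Big(\sin\theta\frac{dS}{d\theta}\Big)
+\Big(\frac{m^2}{\sin^2\theta}-a^2\omega^2\cos^2\theta\Big)S=\lambda S,
\qquad S\text{ bounded}.
\]
For real $\omega$ the eigenvalues are real and simple, so they extend
continuously to $\omega=\omega_R+i\omega_I$ with $\omega_I$ small. By
Carter's separation \cite{Car} (see also \cite{SR15}), the function
$\psi=e^{-i\omega t}e^{im\phi}S_{\omega ml}(\theta)(r^2+a^2)^{-1/2}u(x)$
solves
\begin{equation}\label{eq:wave}
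\square_g\psi-\frac{(r^2+a^2)^2}{\Delta\rho^2}V(r)\psi=0
\end{equation}
if and only if
\begin{equation}\label{eq:ode}
u''+(Q_\omega-V)u=0,
\end{equation}
where $Q_\omega=A_\omega-U$ and
\[
A_\omega=\omega^2-\frac{4Mram\omega-a^2m^2
+\Delta(\lambda_{\omega ml}+a^2\omega^2)}{(r^2+a^2)^2},\qquad
U=\frac{\Delta\big(a^2\Delta+2Mr(r^2-a^2)\big)}{(r^2+a^2)^4}>0 .
\]
Set $\kappa=\omega-\frac{am}{2Mr_+}$. By inspection,
\begin{equation}\label{eq:asymp}
\begin{gathered}
Q_\omega=\omega^2+O(r^{-2}),\quad dQ_\omega/dr=O(r^{-3})
\quad\text{as }r\to+\infty,\\
Q_\omega=\kappa^2+O(r-r_+)\quad\text{as }r\to r_+ .
\end{gathered}
\end{equation}

\subsection{Mode solutions}

We use the definition of \cite[Section 3.3]{Mos}.

\begin{defn*}
Let $V$ have compact support. A function $\psi$ as above is an
\emph{outgoing mode solution} of \eqref{eq:wave} with parameters
$(\omega,m,l)$ if $u\not\equiv0$ solves \eqref{eq:ode} and
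\begin{equation}\label{eq:bc}
\lim_{x\to-\infty}e^{i\kappa x}(u'+i\kappa u)=0,\qquad
\lim_{x\to+\infty}e^{-i\omega x}(u'-i\omega u)=0 .
\end{equation}
\end{defn*}

Suppose that $\omega_R\ne0,\frac{am}{2Mr_+}$ and that $\omega_I\ge0$ is
small. The equation $u''+Q_\omega u=0$ then has solutions $u_{hor}$ and
$u_{inf}$ which satisfy the first and the second condition in
\eqref{eq:bc}, respectively, with
\[
\lim_{x\to-\infty}e^{i\kappa x}u_{hor}=1,\qquad
\lim_{x\to+\infty}e^{-i\omega x}u_{inf}=1 .
\]
These solutions and their $x$-derivatives are jointly continuous in
$(\omega_I,x)$; see Appendix \ref{sec:app}.

\subsection{The superradiant frequency regime}

The triad $(\omega_R,m,l)$ is \emph{superradiant} if
$\omega_R\big(\omega_R-\frac{am}{2Mr_+}\big)<0$. When $a\neq0$, every
$\omega_R\neq0$ belongs to such a triad. Define the energy flux
\[
J[u]=\omega_R\Im(u'\bar u).
\]
It is constant in $x$ whenever $u''+qu=0$ with $q$ real. For a superradiant
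triad and $\omega_I=0$, evaluation at $x=\mp\infty$ gives
\begin{equation}\label{eq:flux}
J[u_{hor}]=-\omega_R\kappa>0,\qquad J[u_{inf}]=\omega_R^2>0 .
\end{equation}

\section{Proof of Theorem 1}\label{sec:thm1}

\subsection{Detailed statement and sketch of the proof}

\begin{customTheorem}{1}[detailed version]
Let $0<|a|<M$ and let $(\omega_R,m,l)$ be superradiant. There are constants
$R>2M$ and $K>0$, depending only on $M,a,\omega_R,m,l$, with the following
property. Let $r_0>R$ and $0<\varepsilon\le\omega_R^2/4$, and let
$\omega_I\ge0$ be small enough in terms of all the preceding parameters.
Then there is a smooth $V:(r_+,+\infty)\to[0,2\varepsilon]$, supported in
$[r_0,r_0+K/\varepsilon]$, for which \eqref{eq:wave} has an outgoing mode
solution with parameters $(\omega_R+i\omega_I,m,l)$.
\end{customTheorem}

The detailed version in \cite{Mos} asks for $0\le V\le2\omega_R^2$, on an
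interval of length independent of $r_0$. It follows by taking
$\varepsilon=\omega_R^2/4$.

\paragraph{Sketch of the proof.}
We insert a plateau $B$ of height $\varepsilon$ and length $L$, and join the
horizon solution to the outgoing solution by a cut-off spread over the whole
plateau. The resulting function $w$ solves the equation up to an error
$O(1/L)$, and its flux stays positive because of \eqref{eq:flux}. A function
with non-vanishing flux can be multiplied by a positive function so that its
error becomes a \emph{real} potential $W$. Since $W=O(1/L)$ and $W$ lives on
the plateau, $V=B+W$ is non-negative for large $L$.

\subsection{The main lemmas}\label{sub:lemmas}

The first lemma is an identity. Its coefficient $q$ is allowed to be complex.

\begin{lem}\label{lem:real}
Let $q,w:\mathbb R\to\mathbb C$ be smooth and let $I$ be a compact interval.
Assume that $F=w''+qw$ vanishes outside $I$ and that $\Im(w'\bar w)$ has no
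zero on $I$. Define
\begin{equation}\label{eq:W}
p=-\frac{\Im(F\bar w)}{2\Im(w'\bar w)},\qquad
W=\frac{F+2pw'}{w}+p'+p^2
\end{equation}
on $I$, and $p=W=0$ elsewhere. Then $p$ and $W$ are smooth and real, and
\begin{equation}\label{eq:u}
u(x)=w(x)\exp\int_{-\infty}^xp
\end{equation}
solves $u''+(q-W)u=0$ on $\mathbb R$.
\end{lem}

\begin{proof}
The formulas \eqref{eq:W} define smooth functions on a neighborhood of $I$
which vanish outside $I$, so $p$ and $W$ are smooth. On $I$, differentiating
\eqref{eq:u} gives $u''+qu=Wu$, and
\[
|w|^2\Im W=\Im(F\bar w)+2p\Im(w'\bar w)=0 .
\]
On each component of $\mathbb R\setminus I$, $u$ is a constant multiple of
$w$, and $F=W=0$.
\end{proof}

We now choose $q$ and $w$. By \eqref{eq:asymp}, we can fix $R>2M$ so that
$Q_{\omega_R}\ge\omega_R^2/2$ for $x\ge X:=r_*(R)$. Given $r_0>R$,
$0<\varepsilon\le\omega_R^2/4$ and $L\ge1$, put $x_0=r_*(r_0)$,
$I=[x_0+1,x_0+1+L]$ and
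\[
B(x)=\varepsilon\big(\chi(x-x_0)-\chi(x-x_0-1-L)\big),\qquad
\eta(x)=\chi\Big(\frac{x-x_0-1}{L}\Big).
\]
Thus $0\le B\le\varepsilon$, $B=\varepsilon$ on $I$, and $B$ is supported in
$[x_0,x_0+L+2]$. Let $q=Q_\omega-B$, and let $u_\pm$ be the solutions of
$u''+qu=0$ with
\[
u_-=u_{hor}\ \text{ for }x\le x_0,\qquad
u_+=\sigma u_{inf}\ \text{ for }x\ge x_0+L+2,
\]
where $\sigma\in\{1,-1\}$ will be chosen below. Finally, let
\[
w=(1-\eta)u_-+\eta u_+,\qquad d=u_+-u_- .
\]
The error
\begin{equation}\label{eq:F}
F=w''+qw=2\eta'd'+\eta''d
\end{equation}
vanishes outside $I$.

\begin{lem}\label{lem:small}
There is a constant $C_1\ge1$, independent of $r_0$, $\varepsilon$ and $L$,
such that the following holds for $\omega_I=0$ and $L\ge C_1$. For a suitable
sign $\sigma$, we have $J[w]>0$ on $I$, and the function $W$ in \eqref{eq:W}
satisfies $|W|\le C_1/L$.
\end{lem}

\begin{proof}
\emph{Bounds for $u_\pm$.} On $[X,+\infty)$ the function $q$ is real and
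$\omega_R^2/4\le q\le C$. Moreover $\int_X^\infty|q'|\le C$, by
\eqref{eq:asymp} and $\int|B'|=2\varepsilon$. The quantities
$e_\pm=|u_\pm'|^2+q|u_\pm|^2$ satisfy
\[
|e_\pm'|=|q'|\,|u_\pm|^2\le4\omega_R^{-2}|q'|\,e_\pm ,
\]
so $e_\pm(x)\le Ce_\pm(y)$ for all $x,y\ge X$. For $e_-$ take $y=X$, where
$u_-=u_{hor}$ and $B=0$. For $e_+$ let $y\to+\infty$, where
$e_+\to2\omega_R^2$. This gives $|u_\pm|+|u_\pm'|+|u_\pm''|\le C$ on $I$, the
last term by the equation. Since $|\eta'|+|\eta''|+|\eta'''|\le C/L$, we
obtain from \eqref{eq:F}
\begin{equation}\label{eq:bounds}
|w|+|w'|\le C,\qquad|F|+|F'|\le C/L\qquad\text{on }I .
\end{equation}

\emph{The flux of $w$.} The fluxes $J_\pm=J[u_\pm]$ are the positive
constants in \eqref{eq:flux}. The cross term $\gamma=J[u_-+u_+]-J_--J_+$ is
also constant in $x$, and it changes sign with $\sigma$. Choose $\sigma$ so
that $\gamma\ge0$. Then, on $I$,
\[
J[w]=(1-\eta)^2J_-+\eta^2J_++\eta(1-\eta)\gamma
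+\omega_R\eta'\Im(d\bar w)\ge\tfrac12\min(J_-,J_+)-C/L .
\]
For $L\ge C$ it follows that $J[w]\ge c$ on $I$. As $|w'|\le C$, we also get
$|w|\ge c$ there.

\emph{The size of $W$.} Write $D=\Im(w'\bar w)$ and $N=\Im(F\bar w)$, so that
$p=-N/(2D)$. We have $|D|\ge c$ on $I$, and $D'=N$ because $q$ is real. By
\eqref{eq:bounds}, $|N|+|N'|\le C/L$. Hence $|p|+|p'|\le C/L$, and
\eqref{eq:W} gives $|W|\le C/L$.
\end{proof}

\subsection{Conclusion of the proof}\label{sub:end}

Take $L=C_1(2+\omega_R^2)/\varepsilon$, so that $L\ge4C_1$ and
$C_1/L\le\varepsilon/2$, and fix $\sigma$ as in Lemma \ref{lem:small}. For
$\omega_I=0$ we have $J[w]>0$ and $|W|\le\varepsilon/2$ on $I$. The functions
$q$, $w$ and their $x$-derivatives depend continuously on $\omega_I$,
uniformly on the compact interval $I$. In view of \eqref{eq:W}, we therefore
have
\[
J[w]>0,\qquad|W|\le\varepsilon\qquad\text{on }I
\]
for all sufficiently small $\omega_I\ge0$. For such $\omega_I$,
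Lemma \ref{lem:real} shows that
\[
V=B+W
\]
is smooth and real, and that the function \eqref{eq:u} solves \eqref{eq:ode}.

Since $B=\varepsilon$ on $I$ and $W=0$ outside $I$, we have
$0\le V\le2\varepsilon$. The support of $V$ lies in
$\{x_0\le x\le x_0+2L\}$. As $dx/dr\ge1$, this set is contained in
$\{r_0\le r\le r_0+K/\varepsilon\}$ with $K=2C_1(2+\omega_R^2)$. Finally,
$u=u_{hor}$ for $x\le x_0$, and $u$ is a non-zero constant multiple of
$u_{inf}$ for $x\ge x_0+L+2$. Thus \eqref{eq:bc} holds, which proves
Theorem 1. \qed

\begin{rem*}
The smallness of $\omega_I$ depends on $r_0$, as it does in the detailed
version in \cite{Mos}. For a fixed triad this cannot be avoided. Indeed, fix
$\omega_I>0$ and let $u$ be a mode for some $V\ge0$ compactly supported in
$\{r\ge r_0\}$. The quantity $\mathcal J=\Im(\bar\omega u'\bar u)$ tends to
$0$ at $+\infty$, and
\[
\mathcal J'=-\omega_I\big(|u'|^2+(|\omega|^2+V)|u|^2\big)
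+\Im\big(\bar\omega(\omega^2-Q_\omega)\big)|u|^2
\]
is non-positive beyond a radius independent of $V$. So $\mathcal J(x_0)\ge0$
if $r_0$ is large. But $u$ is a multiple of $u_{hor}$ for $x\le x_0$, and
$u_{hor}$ is not a multiple of $u_{inf}$, by \cite{Whi}. Hence
$u_{hor}'/u_{hor}\to-i\omega$ at $+\infty$, which forces $\mathcal J(x_0)<0$
for large $r_0$.
\end{rem*}

\section{Proof of Theorem 2}\label{sec:thm2}

For a smooth function $h(r)>0$, consider, as in \cite{Mos}, the Lorentzian
metric
\[
g^{(h)}=h\,g+(h^3-h)\frac{\rho^2}{\Delta}dr^2 .
\]
The fields $\partial_t$ and $\partial_\phi$ are Killing, and
$g^{(h)}(\partial_t,\partial_t)=h\,g(\partial_t,\partial_t)$ is negative for
$r>2M$. The volume form is $h^3$ times that of $g$, so
\[
h\rho^2\square_{g^{(h)}}
=\rho^2\square_g+(h^{-2}-1)\,\partial_r\Delta\partial_r .
\]
Consequently $\square_{g^{(h)}}\psi=0$ separates with the same angular
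equation as before, and the radial equation is
\begin{equation}\label{eq:odeh}
u''+(Q_\omega-vA_\omega)u=0,\qquad v=1-h^2 .
\end{equation}
When $v$ has compact support, outgoing modes are again defined by
\eqref{eq:bc}.

\begin{customTheorem}{2}[detailed version]
Let $M,a,\omega_R,m,l$ and $R,K$ be as in Theorem 1. For every $r_0>R$ and
every sufficiently small $\omega_I\ge0$, there is a smooth $h>0$, equal to
$1$ outside $[r_0,r_0+4K/\omega_R^2]$, such that $\square_{g^{(h)}}\psi=0$
has an outgoing mode solution with parameters $(\omega_R+i\omega_I,m,l)$.
\end{customTheorem}

\begin{proof}
Take $\varepsilon=\omega_R^2/4$, and $L,\sigma$ as in Section \ref{sub:end}.
Write $A=A_\omega$, and note that $A_{\omega_R}>Q_{\omega_R}\ge2\varepsilon$
for $x\ge X$. Let $b=B/A_{\omega_R}$, and define $u_\pm$, $w$, $F$ as in
Section \ref{sub:lemmas}, now with $q=Q_\omega-bA$. These functions are
continuous in $\omega_I$, and they are unchanged when $\omega_I=0$.

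For a smooth real function $s$ supported in $I$, the function
$u=w\exp\int_{-\infty}^xAs$ satisfies $u''+qu=ZAu$, where $Z=0$ outside $I$
and
\[
Z=\frac{F}{Aw}+\Big(\frac{2w'}{w}+\frac{A'}{A}\Big)s+As^2+s'
\qquad\text{on }I .
\]
Thus $Z$ is real if $\alpha_0+\alpha_1s+\alpha_2s^2=0$, where
$\alpha_0,\alpha_1,\alpha_2$ are the imaginary parts of $F/(Aw)$, of
$2w'/w+A'/A$ and of $A$. For $\omega_I=0$ we have $\alpha_2=0$, and
$\alpha_1\neq0$ on $I$ by Lemma \ref{lem:small}. For small $\omega_I\geq0$ we
may therefore take the root
\[
s=\frac{-2\alpha_0/\alpha_1}{1+\sqrt{1-4\alpha_0\alpha_2/\alpha_1^2}} .
\]
It is smooth near $I$ and vanishes outside $I$, so it extends smoothly by
zero.

With this choice, $v=b+Z$ is smooth, real and supported in
$[x_0,x_0+L+2]$, and $u$ solves \eqref{eq:odeh} and \eqref{eq:bc}. For
$\omega_I=0$ we have $As=p$ and $AZ=W$, so $v=V/A_{\omega_R}<1$. By
continuity, $v<1$ for small $\omega_I\ge0$, and we can set $h=\sqrt{1-v}$.
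\end{proof}

\appendix
\section{The solutions $u_{hor}$ and $u_{inf}$}\label{sec:app}

The following construction is standard; see for instance \cite{Cop}. Let
$G=\omega^2-Q_\omega$. By \eqref{eq:asymp}, $|G|\le Cx^{-2}$ on
$[1,+\infty)$, uniformly for small $\omega_I\ge0$. The kernel of the Volterra
equation
\[
f(x)=1+\int_x^\infty\frac{e^{2i\omega(y-x)}-1}{2i\omega}\,G(y)f(y)\,dy,
\qquad x\ge1,
\]
is bounded by $|G(y)|/|\omega|$. The $n$-th term of its iteration series is
therefore at most $C^n/n!$, and the series converges uniformly in
$(\omega_I,x)$. By dominated convergence, $f$ and
\[
f'(x)=-\int_x^\infty e^{2i\omega(y-x)}G(y)f(y)\,dy
\]
are continuous in $(\omega_I,x)$. Also $f\to1$ and $f'\to0$ as
$x\to+\infty$, and $f''+2i\omega f'=Gf$. Hence $u_{inf}=e^{i\omega x}f$,
continued to $\mathbb R$ as a solution of $u''+Q_\omega u=0$, has the stated
properties. Continuity of its higher derivatives follows from the equation.

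The function $r-r_+$ decays exponentially as $x\to-\infty$. The same
argument, with $-x$ and $\kappa$ in place of $x$ and $\omega$, therefore
gives $u_{hor}$.

\end{document}
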